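# A SHORT PROOF THAT GROMOV HYPERBOLIC JOHN IS QUASIHYPERBOLIC JOHN

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhou and Ponnusamy proved that quasihyperbolic geodesics in a Gromov hyperbolic John space are double cone arcs, quantitatively. We derive this theorem directly from the thinness of triangles. The proof consists of one lemma and one integration, and it needs neither the stability of quasigeodesics nor a dyadic decomposition of the geodesic. The cone constant is explicit, and a small refinement makes it polynomial in the John constant.

*2020 Mathematics Subject Classification.* Primary: 30C65, 30L10; Secondary: 30F45.

*Key words and phrases.* John spaces, quasihyperbolic geodesics, cone arcs, thin triangles.

## 1. Introduction and Main Results

This paper concerns the cone condition for quasihyperbolic geodesics. Throughout, $(X,d)$ is a *minimally nice* metric space: it is locally compact, incomplete and rectifiably connected, and the identity map from $(X,d)$ to $X$ with its length metric is continuous. We write $d(z)$ for the distance from $z$ to the metric boundary of $X$, and $k$ for the quasihyperbolic metric.

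Let $a\ge1$. A rectifiable arc $\alpha$ from $x$ to $y$ is a *double $a$-cone arc* if
$$\min\{\ell(\alpha[x,z]),\ell(\alpha[z,y])\}\le a\,d(z)\quad\text{for all } z\in\alpha .$$
The space $X$ is *$a$-John* if any two of its points are joined by such an arc, and *quasihyperbolic $a$-John* if all its quasihyperbolic geodesics are such arcs. It is *Gromov $\delta$-hyperbolic* if $(X,k)$ is $\delta$-hyperbolic.

Gehring, Hag and Martio [4] showed that simply connected plane John domains are quasihyperbolic John, and that general John domains need not be. Heinonen [6, Question 2] asked about John domains in $\mathbb R^n$ that are quasiconformally equivalent to a ball. Bonk, Heinonen and Koskela [2, Proposition 7.12] treated bounded Gromov hyperbolic John domains, with a constant depending on $n$. Zhou, Li and Rasila [7] obtained a dimension-free result for metric spaces by uniformization, assuming rough starlikeness. Zhou and Ponnusamy [8, Theorem 1.3] removed that assumption. We prove their theorem in the following explicit form.

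**Theorem 1.1.** *Let $a\ge1$, $\delta\ge0$ and $c=6a(1+\delta)$. If $X$ is a minimally nice, $a$-John, Gromov $\delta$-hyperbolic space, then all quasihyperbolic geodesics of $X$ are double $M$-cone arcs with $M=ce^{c}$.*

The proof in [8] has three stages. The halves of a double cone arc are shown to be quasigeodesics. The stability theorem for quasigeodesics (the Morse lemma) and a tripod map then bound the quasihyperbolic length of certain geodesics. Finally, a criterion [8, Theorem 1.2], proved by dyadic decomposition, turns that bound into the cone condition. The version for John spaces with a center [9] and the Banach space version of Allu and Pandey [1] also rest on the stability theorem and this decomposition.

Our proof uses none of these results. We mark points on a cone arc so that the lower bound for $\log d$ rises by $1+\delta$ from each point to the next. Passing each point costs one thin triangle, hence only $\delta$. The surplus shows that, from any point of a geodesic, $d$ decays exponentially in at least one of the two directions. Integrating gives the theorem.

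Some ingredients are borrowed. The triangle through the midpoint of a cone arc and the one-line inequality (3.2) appear in [8, Lemmas 3.1 and 3.2]. Crossing a polygon one thin triangle at a time is a standard device; compare [3, III.H.1.6]. Integrating an exponentially decaying density along a geodesic is how the cone condition is obtained for the uniformized spaces of [2, Chapter 4].

The constant produced in [8] exceeds $(1+2a)^{12a}$. Refining one step of our proof gives polynomial growth in $a$.

**Corollary 1.2.** *In Theorem 1.1 one may also take $M=e^{2+2\delta}c^{\,2+\delta/\log2}$.*

Section 2 fixes notation and proves two elementary inequalities. Section 3 contains the whole proof of Theorem 1.1. Section 4, which is not needed for that theorem, proves Corollary 1.2 and recovers the criterion of [8].

## 2. Preliminaries

Let $\partial X=\bar X\setminus X$, where $\bar X$ is the completion of $X$. The function $d(z)=\operatorname{dist}(z,\partial X)$ is $1$-Lipschitz, and it is positive on $X$ by local compactness. The symbol $\ell$ always denotes length in the metric $d$. A *midpoint* of an arc divides it into two subarcs of equal length.

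The *quasihyperbolic metric* is
$$k(p,q)=\inf_\beta\int_\beta\frac{ds}{d(z)},$$
the infimum being over rectifiable curves $\beta$ from $p$ to $q$. A *quasihyperbolic geodesic* is an isometric embedding of a compact interval into $(X,k)$. Any two points $p,q$ are joined by one [2, Proposition 2.8], and $[p,q]_k$ denotes a chosen one. As in [8], $(X,k)$ is *$\delta$-hyperbolic* if, in every geodesic triangle, each point of a side is within $k$-distance $\delta$ of the union of the other two sides.

We need two standard inequalities; the first goes back to [5]. At arc length $s$ along a curve starting from $p$, the distance to $\partial X$ is at most $d(p)+s$. Integrating gives
$$\log\frac{d(q)}{d(p)}\le\log\Big(1+\frac{d(p,q)}{d(p)}\Big)\le k(p,q).\tag{2.1}$$
If $\gamma:[0,T]\to X$ is a quasihyperbolic geodesic, then (2.1) yields $d(\gamma(s),\gamma(t))\le(e^{t-s}-1)\,d(\gamma(s))$ for $s\le t$. Summing over a partition and letting its mesh tend to zero, we get
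$$\ell(\gamma)\le\int_0^T d(\gamma(t))\,dt.\tag{2.2}$$

## 3. Proof of the Main Result

In this section $X$ is $a$-John and Gromov $\delta$-hyperbolic, and $c=6a(1+\delta)$.

### 3.1. Exponential decay towards one endpoint

**Lemma 3.1.** *If $z$ lies on a quasihyperbolic geodesic $[u,v]_k$, then*
$$d(p)\le e^{\,c-k(p,z)/c}\,d(z)\tag{3.1}$$
*holds for $p=u$ or for $p=v$.*

*Proof.* We may assume $u\neq v$. Join $u$ to $v$ by a double $a$-cone arc $\alpha$ with midpoint $w$. The point $z$ is within $k$-distance $\delta$ of $[u,w]_k$ or of $[v,w]_k$. By symmetry, assume the former. We prove (3.1) for $p=u$.

Parametrize $\alpha[u,w]$ by arc length $s$, starting from $u$. Since $d(u)\le d(\alpha(s))+s$ and $s\le a\,d(\alpha(s))$,
$$d(u)+s\le 3a\,d(\alpha(s)).\tag{3.2}$$
Let $p_i$ be the point $\alpha(s)$ at which $d(u)+s=e^{i(1+\delta)}d(u)$, for all those $i=0,\dots,n$ for which this point exists on $\alpha[u,w]$. Thus $p_0=u$. Put $p_{n+1}=w$. Between $p_i$ and $p_{i+1}$ the quantity $\log(d(u)+s)$ increases by at most $1+\delta$. So (3.2) gives, for $0\le i\le n$,
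$$d(p_i)\ge\frac{e^{i(1+\delta)}}{3a}\,d(u),\qquad k(p_i,p_{i+1})\le\int_{\alpha[p_i,p_{i+1}]}\frac{3a\,ds}{d(u)+s}\le\frac c2.\tag{3.3}$$

Fix geodesics $[p_i,w]_k$ and $[p_i,p_{i+1}]_k$, keeping the geodesic $[u,w]_k$ already chosen and taking $[p_n,p_{n+1}]_k=[p_n,w]_k$. Let $i\in\{0,\dots,n\}$ be the **largest** index such that
$$\operatorname{dist}_k(z,[p_i,w]_k)\le(i+1)\delta .$$
It exists because $0$ is such an index. We claim that
$$\operatorname{dist}_k(z,[p_i,p_{i+1}]_k)\le(i+2)\delta.\tag{3.4}$$
This is clear if $i=n$. If $i<n$, thinness of the triangle $p_i,p_{i+1},w$ puts $z$ within $(i+2)\delta$ of $[p_i,p_{i+1}]_k$ or of $[p_{i+1},w]_k$. The maximality of $i$ excludes the second case, which proves the claim.

By (3.3) and (3.4), $k(z,p_i)\le(i+2)\delta+c/2$. Since $2\delta\le c/2$, it follows that
$$k(u,z)\le k(u,p_i)+k(p_i,z)\le(i+1)\frac c2+(i+2)\delta\le(i+1)c.\tag{3.5}$$
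On the other hand, (2.1) and (3.3) give
$$\log\frac{d(u)}{d(z)}\le\log\frac{d(u)}{d(p_i)}+k(z,p_i)\le\log(3a)-i(1+\delta)+(i+2)\delta+\frac c2\le c-(i+1),$$
where the last step uses $1+\log(3a)+2\delta\le 3a+3a\delta=c/2$. By (3.5), the right-hand side is at most $c-k(u,z)/c$. $\square$

### 3.2. Proof of Theorem 1.1

Let $\gamma$ be a quasihyperbolic geodesic from $x$ to $y$, and let $z\in\gamma$. Then (3.1) holds either for all $p\in\gamma[x,z]$ or for all $p\in\gamma[z,y]$. Otherwise it would fail at some $u\in\gamma[x,z]$ and at some $v\in\gamma[z,y]$, contradicting Lemma 3.1 for the geodesic $\gamma[u,v]$.

Take a side on which (3.1) holds throughout, and parametrize it by $t=k(p,z)$. By (2.2), its length is at most
$$\int_0^\infty e^{\,c-t/c}\,d(z)\,dt=ce^c\,d(z).$$
Hence $\gamma$ is a double $ce^c$-cone arc. $\square$

## 4. Proof of Corollary 1.2 and the Criterion

### 4.1. Proof of Corollary 1.2

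We keep the notation of the proof of Lemma 3.1 and continue from (3.4) by the usual bisection argument [3, III.H.1.6].

By (3.3), the arc $\alpha[p_i,p_{i+1}]$ has quasihyperbolic length at most $c/2$. Cut it into two halves of equal quasihyperbolic length. By thinness, $z$ is within $(i+3)\delta$ of a geodesic joining the ends of one half. Repeat with that half. After $\lceil\log_2(c/2)\rceil\le\log_2c$ cuts, the selected subarc has quasihyperbolic length at most $1$. Each of its endpoints $q$ therefore satisfies
$$k(z,q)\le(i+2)\delta+\delta\log_2c+1 .$$
By (3.2), $d(q)\ge e^{i(1+\delta)}d(u)/(3a)$. Using (2.1) and then (3.5), we obtain
$$\log\frac{d(u)}{d(z)}\le\log(3a)+2\delta+\delta\log_2c+1-i\le\log C-\frac{k(u,z)}{c},$$
where $C=e^{2+2\delta}c^{\,1+\delta/\log2}$ and we used $3a\le c$. So Lemma 3.1 holds with the factor $e^c$ replaced by $C$, and the argument of Section 3.2 gives $M=cC$. $\square$

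### 4.2. The criterion for quasihyperbolic John spaces

For completeness, we show that (2.2) also gives a brief proof of [8, Theorem 1.2]. The doubling idea is that of [8].

**Proposition 4.1.** *A minimally nice space $X$ is quasihyperbolic $a$-John for some $a$ if and only if there is $A>0$ such that $k(x,y)\le A$ whenever $d(\cdot)\le2\min\{d(x),d(y)\}$ on a geodesic $[x,y]_k$. Each of $a$ and $A$ can be chosen in terms of the other.*

*Proof.* Suppose such a geodesic is a double $a$-cone arc, with midpoint $w$. Its half from $x$ to $w$ has length at most $a\,d(w)\le2a\,d(x)$. Inequality (3.2) uses only the cone condition, and integrating it gives $k(x,w)\le3a\log(1+2a)$. The same holds for $y$, so $A=6a\log(1+2a)$ works.

Conversely, let $\gamma:[0,T]\to X$ be a quasihyperbolic geodesic. Put $f(t)=d(\gamma(t))$ and $m(t)=\max_{[0,t]}f$, and let $f$ attain its maximum at $t_0$. Given $t\le t_0$, choose $s\le t$ with $f(s)=m(t)$. Let $s'$ be the first point of $[t,t_0]$ at which $f=2m(t)$, or $s'=t_0$ if there is none. Then $f\le2m(t)\le2\min\{f(s),f(s')\}$ on $[s,s']$, so $s'-s\le A$. Consequently $m(t)\le e^Af(t)$ by (2.1), and $m(t+A)\ge2m(t)$ whenever $t+A<t_0$. For $t<t_0$, (2.2) now gives
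$$\ell(\gamma|_{[0,t]})\le\int_0^tm\le A\sum_{j\ge0}2^{-j}m(t)\le2Ae^Af(t).$$
By continuity this also holds at $t=t_0$, and reversing $\gamma$ handles $t\ge t_0$. Thus $a=\max\{1,2Ae^A\}$ works. $\square$
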